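\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Changes-in-Changes Attrition Corrections\\ without a Scalar or Monotone Follow-up Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The changes-in-changes (CiC) attrition correction identifies average treatment effects when every potential outcome is strictly increasing in a scalar unobservable and continuity and support conditions hold. We derive the sharp identified set when follow-up outcomes also depend on further unobservables of any dimension. Outcomes may be continuous, discrete or mixed, supports are unrestricted, and treatment need not be randomized. The bounds are explicit. They are indexed by a number that measures how close the model is to being scalar, and they reduce to the CiC correction under its original assumptions. A second theorem removes monotonicity of the follow-up outcomes and allows vector-valued baseline data. When attrition is monotone in the baseline outcome, CiC turns out to be the largest admissible correction to each potential outcome mean. We also obtain the sharp testable restrictions of the original model under random assignment.
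\end{abstract}

\section{Introduction}

Units that leave a study have usually been observed at baseline. Comparing their baseline outcomes with those of the respondents shows how selective attrition was in that period. The difficulty is to say what this implies for the follow-up period, in which their outcomes are missing.

\citet{GHKO}, henceforth GHKO, answer this question with the changes-in-changes (CiC) model of \citet{AI}. They identify the average treatment effect for respondents (ATE-R) and for the study population (ATE) when the distribution of the unobservable is stable over time within treatment-response subgroups. Besides continuity and support conditions, they require both follow-up potential outcomes to be strictly increasing functions of one scalar. This excludes idiosyncratic gains from treatment, measurement error specific to the follow-up survey, and any treatment that changes the ranking of units.

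We determine what is identified without these requirements. Our main result, Theorem \ref{thm:main}, lets follow-up outcomes depend on a time-stable index and on other unobservables of arbitrary dimension. It gives the sharp identified set for the average effect in any union of treatment-response subgroups, for any outcome distributions and supports. It does so for every lower bound $\gamma\in[0,1]$ on the Gini correlation between the outcome and the index. The value $\gamma=0$ leaves the other unobservables unrestricted in size, and $\gamma=1$ gives back the formulas of GHKO. Theorem \ref{thm:order} gives the sharp set when the baseline data are a vector and the follow-up outcome is monotone in an arbitrary preorder, or not monotone at all. We retain time invariance and a restriction on the baseline equation. Without the latter, only worst-case bounds are available (Remark \ref{rem:baseline}).

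The results rest on two observations. First, in the scalar model an outcome exceeds a given value exactly when the index exceeds a threshold. Additional unobservables make this threshold random, and the respondents identify its mean on the rank scale. Second, the least favorable random thresholds for different outcome values can be ordered, so that a single structure attains all of them.

Several conclusions follow. Point identification fails for every $\gamma<1$ unless there is no selection at baseline, although for smooth selection the bounds widen at most linearly in $1-\gamma$. When attrition is monotone in the baseline outcome, CiC is an endpoint of the identified set for each potential outcome mean. If the additional unobservables are also independent of the baseline, inverse probability weighting (IPW) bounds the mean from the other side. Finally, we characterize the data distributions compatible with the GHKO model under random assignment. The equalities that GHKO propose to test follow from baseline balance alone, and the remaining testable content consists of two inequalities.

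This paper adds to work that relaxes the CiC assumptions. \citet{AI} and GHKO bound effects on discrete outcomes. \citet{GKM} obtain sharp bounds for general outcomes from copula stability and a support condition. \citet{ST} allow multidimensional confounding, provided one monotone transformation links the outcome distributions of the two periods. In all of these papers, the map between the ranks of an outcome value in different groups is constant over time. Our case $\gamma=1$ is of the same type and serves as a benchmark. Our contribution is the case $\gamma<1$ and Theorem \ref{thm:order}, where that map changes and the CiC formula can fail. \citet{AK} bound the counterfactual under approximate monotonicity of an invertible structural function. \citet{Lee}, \citet{RNBZ} and \citet{Shin} bound effects for latent response types. Our tools come from ironing \citep{Myerson,KMS}, differentiation with respect to a $\sigma$-lattice \citep{Brunk,Johansen}, and the comparison of experiments \citep{Blackwell}.

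Section \ref{sec:main} presents the model and the identification results. Section \ref{sec:comp} relates them to existing corrections, Section \ref{sec:ill} illustrates them, and Section \ref{sec:concl} concludes. Proofs are collected in the appendix.

\section{Attrition Corrections beyond the Scalar Model}\label{sec:main}

\subsection{The Model and Parameters of Interest}

Let $G\in\{0,1\}$ be the treatment group and $R=R(G)\in\{0,1\}$ the response status at follow-up. We observe $(G,R,Y_0)$ for every unit and $Y_1=Y_1(G)$ when $R=1$. The four events $\{G=g,R=r\}$ are called \emph{cells}, and each has positive probability. Write $\cR_d=\{G=d,R=1\}$. On $\cR_d$, let $F_d$ be the distribution function of $Y_0$, let $S_d(y)=\Pr(Y_1>y\mid\cR_d)$, and let $Q_d$ be the quantile function of $Y_1$. We take $Y_1$ to be nondegenerate on $\cR_d$.

The potential outcomes $Y_1(d)$ lie in a known closed interval with endpoints $y_L<y_U$, which may be infinite. After a shift, $y_L\le0\le y_U$. We set $Q_d(0)=y_L$. The parameter of interest is
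\[
\theta=E[Y_1(1)\mid\cC_1]-E[Y_1(0)\mid\cC_0],
\]
where $\cC_0$ and $\cC_1$ are nonempty unions of cells. Taking $\cC_0=\cC_1$ gives the ATE, the ATE-R, and the average effect in any one cell. Under random assignment, the ATE also corresponds to $\cC_d=\{G=d\}$.

Outcomes are generated by
\begin{equation}\label{eq:model}
Y_0=\mu_0(U_0),\qquad Y_1(d)=\mu_1(d,U_1^d,\varepsilon^d)\quad\text{on }\cC_d\cup\cR_d,\quad d=0,1 .
\end{equation}
The variable $\varepsilon^d$ takes values in any standard Borel space. Structural functions may be infinite on null sets.

\begin{assumption}[Distribution of Unobservables]\label{a:ti}
For $d=0,1$, in every cell contained in $\cC_d\cup\cR_d$, $U_1^d$ has the same distribution as $U_0$, and $\varepsilon^d$ is independent of $U_1^d$. The distribution of $\varepsilon^d$ is the same in all these cells.
\end{assumption}

\begin{assumption}[Monotone Index]\label{a:mon}
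$U_0$ and $U_1^d$ take values in an interval of $\mathbb R$, and $U_0$ is continuously distributed on $\cR_0$ and on $\cR_1$. The functions $\mu_0(u)$ and $\mu_1(d,u,e)$ are nondecreasing in $u$.
\end{assumption}

GHKO study the special case in which $\varepsilon^d$ is absent, $U_1^0=U_1^1$, monotonicity is strict, and support conditions hold. Like them, we leave the dependence between baseline and follow-up unobservables unrestricted.

Let $P_d$ and $N_d$ be the laws of $U_0$ on $\cR_d$ and on $\cC_d$, and let $\rho_d$ be the distribution function of $P_d$. Put $\Gamma_d=\int S_d(y)(1-S_d(y))\,dy$.

\begin{assumption}[Strength of the Index]\label{a:gini}
For given $\gamma_0,\gamma_1\in[0,1]$,
\[
2\Cov\big(Y_1,\rho_d(U_1^d)\mid\cR_d\big)\ge\gamma_d\Gamma_d,\qquad d=0,1 .
\]
\end{assumption}

The left side divided by $\Gamma_d$ is the Gini correlation of \citet{SY} between the outcome and the index. By Lemma \ref{lem:threshold} below, it lies in $[0,1]$ and equals one when $\varepsilon^d$ is absent. Hence Assumption \ref{a:gini} is vacuous for $\gamma_d=0$, and the GHKO model satisfies it with $\gamma_d=1$.

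\begin{assumption}[Random Assignment]\label{a:ra}
$G$ is independent of the vector formed by the baseline data and $(Y_1(0),Y_1(1),R(0),R(1))$.
\end{assumption}

The \emph{identified set} consists of the values of $\theta$ generated by structures that satisfy the stated assumptions and reproduce the joint distribution of the data, including the dependence between $Y_0$ and $Y_1$.

\subsubsection{Time Invariance and Response Models}

A Markov kernel $K$ is \emph{increasing} if $k_y(u)=K((y,y_U]\mid u)$ is nondecreasing in $u$ for every $y$. The model can be restated in terms of such kernels.

\begin{proposition}\label{prop:kernel}
Fix $U_0$. The potential outcomes admit a representation \eqref{eq:model} satisfying Assumption \ref{a:ti}, possibly on an extended probability space, if and only if for each $d$ a single kernel $K_d$ carries the law of $U_0$ to the law of $Y_1(d)$ in every cell contained in $\cC_d\cup\cR_d$. The function $\mu_1(d,u,e)$ can be taken nondecreasing in $u$ if and only if $K_d$ can be taken increasing.
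\end{proposition}

When $U_0=Y_0$, this says that the follow-up outcome is no more informative about treatment and response status than the baseline outcome, in the sense of \citet{Blackwell}. The CiC model makes the two equally informative.

\begin{example}
Suppose $Y_1(d)$ is independent of $(G,R)$ given $Y_0$, the condition used by IPW. Then Assumption \ref{a:ti} holds with $U_0=Y_0$ and $K_d$ the conditional law of $Y_1(d)$ given $Y_0$. The assumption therefore covers both the IPW and the CiC models.
\end{example}

\begin{example}\label{ex:normal}
Let $(V,Z_0,Z_1)$ be jointly normal, standardized and independent of $G$, with $a_t=\Cov(V,Z_t)$ and $a_0>0$. Let $Y_0=h(Z_0)$ and $Y_1(d)=h_d(Z_1)$ with $h,h_d$ strictly increasing, and let $R=\one\{V\ge c_0+c_1G\}$. Time invariance of $Z_t$ within cells requires $a_1=a_0$. Assumptions \ref{a:ti} and \ref{a:mon} hold whenever $0\le a_1\le a_0$. Indeed, put $\beta=a_1/a_0$ and let $e$ be an independent standard normal variable. Then $(V,\beta Z_0+\sqrt{1-\beta^2}\,e)$ has the law of $(V,Z_1)$, and Proposition \ref{prop:kernel} applies with $U_0=Z_0$.
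\end{example}

\subsection{Identification Results}

The baseline data enter through two curves. With $p_d=\Pr(\cR_d\mid\cC_d)$ and $q\in[0,1]$, define
\begin{align*}
\phi_d^+(q)&=p_dq+\Pr\big(F_d(Y_0)\ge1-q,\ \cR_d^c\mid\cC_d\big),\\
\phi_d^-(q)&=p_dq+\Pr\big(F_d(Y_0-)>1-q,\ \cR_d^c\mid\cC_d\big).
\end{align*}
They bound the share of $\cC_d$ whose index falls in the top fraction $q$ of the distribution on $\cR_d$.

\begin{lemma}\label{lem:threshold}
Under Assumptions \ref{a:ti} and \ref{a:mon}, for each $d$ there are random variables $T_y\in[0,1]$, $y_L<y<y_U$, with $E[T_y]=S_d(y)$ and
\begin{equation}\label{eq:sandwich}
E[\phi_d^-(T_y)]\le\Pr(Y_1(d)>y\mid\cC_d)\le E[\phi_d^+(T_y)] .
\end{equation}
If $Y_1$ is integrable on $\cR_d$, then
\begin{equation}\label{eq:var}
\int_{y_L}^{y_U}\Var(T_y)\,dy=\Gamma_d-2\Cov\big(Y_1,\rho_d(U_1^d)\mid\cR_d\big).
\end{equation}
If $\mu_1(d,u,e)$ does not depend on $e$, then $T_y=S_d(y)$.
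\end{lemma}

Call the baseline \emph{regular} for $d$ if $F_d$ is continuous and $F_d(Y_0)$ has no atoms on $\cC_d$. This is the case for continuously distributed outcomes under the conditions of GHKO. Both curves then equal $\phi_d(q)=\Pr(F_d(Y_0)>1-q\mid\cC_d)$. If $\varepsilon^d$ is absent, \eqref{eq:sandwich} identifies the distribution of $Y_1(d)$ on $\cC_d$, and its mean is the CiC formula
\[
m_d^{\rm CiC}=E[Q_d(F_d(Y_0))\mid\cC_d].
\]

\subsubsection{Identification with a Monotone Index}

By \eqref{eq:var}, Assumption \ref{a:gini} limits the total variance of the thresholds $T_y$. For a multiplier $\lambda\ge0$, define
\[
\Phi_{d,\lambda}^+(q)=\sup_T\big\{E[\phi_d^+(T)]-\lambda\Var(T)\big\},\qquad
\Phi_{d,\lambda}^-(q)=\inf_T\big\{E[\phi_d^-(T)]+\lambda\Var(T)\big\},
\]
where $T$ ranges over random variables in $[0,1]$ with mean $q$. Equivalently, $\Phi^+_{d,\lambda}(q)-\lambda q^2$ is the least concave majorant of $\phi_d^+(q)-\lambda q^2$, and $\Phi^-_{d,\lambda}(q)+\lambda q^2$ is the greatest convex minorant of $\phi_d^-(q)+\lambda q^2$. Let
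\[
I_d[f]=\int_{y_L}^{y_U}\big(f(S_d(y))-\one\{y<0\}\big)\,dy
\]
be the mean of an outcome with survival function $f\circ S_d$, and set
\begin{align*}
m_d^+(\gamma)&=\inf_{\lambda\ge0}\big\{I_d[\Phi_{d,\lambda}^+]+\lambda(1-\gamma)\Gamma_d\big\},\\
m_d^-(\gamma)&=\sup_{\lambda\ge0}\big\{I_d[\Phi_{d,\lambda}^-]-\lambda(1-\gamma)\Gamma_d\big\}.
\end{align*}
To keep all means finite, we assume that the integrals $I_d[\Phi^\pm_{d,0}]$ converge absolutely. This is automatic if $y_L$ and $y_U$ are finite. It also holds if $F_d$ is continuous, the law of $Y_0$ on $\cC_d$ has a density $w_d$ relative to its law on $\cR_d$, and $w_d(Y_0)$ and $Y_1$ are square integrable on $\cR_d$.

\begin{theorem}[Sharp Identified Set]\label{thm:main}
Let $\gamma_0,\gamma_1\in[0,1]$.
\begin{enumerate}
\item Under Assumptions \ref{a:ti}--\ref{a:gini}, the sharp bounds on $E[Y_1(d)\mid\cC_d]$ are $m_d^-(\gamma_d)$ and $m_d^+(\gamma_d)$. The identified set for $\theta$ is an interval with endpoints
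\begin{equation}\label{eq:ends}
m_1^-(\gamma_1)-m_0^+(\gamma_0)\qquad\text{and}\qquad m_1^+(\gamma_1)-m_0^-(\gamma_0).
\end{equation}
This remains true if one requires $(U_1^0,\varepsilon^0)=(U_1^1,\varepsilon^1)$.
\item Suppose $Y_0$ is independent of $G$, and take $\cC_d=\{G=d\}$. Under Assumptions \ref{a:ti}--\ref{a:ra}, the identified set for the ATE is an interval with endpoints \eqref{eq:ends}.
\end{enumerate}
Moreover, $m_d^\pm(0)=I_d[\Phi^\pm_{d,0}]$ and $m_d^\pm(1)=I_d[\phi_d^\pm]$.
\end{theorem}

For $\gamma_d=0$, one simply replaces the baseline curve in the CiC formula by its concave or convex envelope. Intermediate values add a convex optimization over one scalar. In part 2, the model for $Y_1(d)$ is imposed only within arm $d$, and sharpness refers to that model. Section \ref{sec:test} considers restrictions across arms.

\begin{corollary}[Point Identification]\label{cor:point}
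In Theorem \ref{thm:main}, $\theta$ is point identified if and only if the following holds for both values of $d$:
\begin{enumerate}
\item if $\gamma_d=1$, then $\phi_d^+(S_d(y))=\phi_d^-(S_d(y))$ for almost every $y\in(y_L,y_U)$;
\item if $\gamma_d<1$, then $\phi_d^+(q)=\phi_d^-(q)=q$ for every $q$.
\end{enumerate}
\end{corollary}

Thus, whenever there is selection at baseline, any slack in Assumption \ref{a:gini} removes point identification. The next result describes the size and direction of the resulting uncertainty.

\begin{corollary}[Sensitivity of the CiC Correction]\label{cor:sens}
Suppose the baseline is regular for $d$.
\begin{enumerate}
\item If $\phi_d$ has an $\ell$-Lipschitz derivative, then $|m_d^\pm(\gamma)-m_d^{\rm CiC}|\le\tfrac12\ell(1-\gamma)\Gamma_d$. The constant $\tfrac12$ cannot be improved.
\item If $\phi_d$ is concave, then $m_d^+(\gamma)=m_d^{\rm CiC}$ for every $\gamma$, and $m_d^-(0)=E[Y_1\mid\cR_d]$. If $\phi_d$ is convex, the same holds with $+$ and $-$ exchanged.
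\end{enumerate}
\end{corollary}

For $\cC_d=\{G=d\}$, part 2 applies when $\Pr(R=1\mid G=d,Y_0)$ is positive and monotone in $Y_0$, which can be checked in the data. The bounds for $\gamma_d=0$ then run from no correction to the full CiC correction.

\subsubsection{Identification with Partial or No Monotonicity}

Now let the baseline data be a vector $X_0$ that includes $Y_0$, and suppose $X_0$ is a one-to-one function of $U_0$. After relabeling, $U_0=X_0$. Fix any preorder $\preceq$ on its values.

\begin{assumption}[General Order]\label{a:order}
$U_0=X_0$, and $u\preceq u'$ implies $\mu_1(d,u,e)\le\mu_1(d,u',e)$.
\end{assumption}

The coordinatewise order gives a model with several indices. If $\preceq$ is equality, $\mu_1$ is entirely unrestricted. Let $\cL$ be the class of Borel upper sets, that is, sets $A$ such that $u\in A$ and $u\preceq u'$ imply $u'\in A$. The laws $P_d$ and $N_d$ are now observed. Define
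\[
\Psi_d^+(q)=\inf_{c\in\mathbb R}\Big\{cq+\max_{A\in\cL}(N_d-cP_d)(A)\Big\},\qquad
\Psi_d^-(q)=\sup_{c\in\mathbb R}\Big\{cq+\min_{A\in\cL}(N_d-cP_d)(A)\Big\},
\]
and suppose that the integrals $I_d[\Psi_d^\pm]$ converge absolutely.

\begin{theorem}[Sharp Identified Set under a General Order]\label{thm:order}
Suppose Assumptions \ref{a:ti} and \ref{a:order} hold.
\begin{enumerate}
\item The identified set for $\theta$ is $\big[I_1[\Psi_1^-]-I_0[\Psi_0^+],\ I_1[\Psi_1^+]-I_0[\Psi_0^-]\big]$. If $X_0$ is independent of $G$ and $\cC_d=\{G=d\}$, adding Assumption \ref{a:ra} does not change it.
\item Let $\preceq$ be equality. Decompose $N_d$ into a part with density $w_d$ relative to $P_d$ and a singular part of mass $\sigma_d$. Let $w_d^*$ be the quantile function of $w_d$ under $P_d$. Then, with $0\cdot\infty=0$,
\[
I_d[\Psi_d^-]=\sigma_dy_L+\int_0^1w_d^*(1-v)Q_d(v)\,dv,\qquad
I_d[\Psi_d^+]=\sigma_dy_U+\int_0^1w_d^*(v)Q_d(v)\,dv .
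\]
If $P_d$ has no atoms, both values are attained with $\varepsilon^d$ absent.
\item Let $\preceq$ be equality. A law $\nu$ on the outcome interval belongs to the identified set for the law of $Y_1(d)$ on $\cC_d$ if and only if
\[
\nu(B)\le\Psi_d^+\big(\Pr(Y_1\in B\mid\cR_d)\big)\quad\text{for every Borel set }B.
\]
\end{enumerate}
\end{theorem}

The structure that attains the upper bound on a mean applies CiC to a score in place of $Y_0$, with ties broken at random. The score is the isotonic regression of the density ratio $dN_d/dP_d$ when that ratio exists and is square integrable. Part 2 shows that the bounds can be finite for unbounded outcomes even when nothing is assumed about $\mu_1$.

\begin{remark}[The Baseline Restriction Is Needed]\label{rem:baseline}
One might hope to let a scalar $Y_0$ depend on a multidimensional $U_0$ as well. Take any joint distribution of $(G,R,Y_0,Y_1(0),Y_1(1))$ and any invertible $3\times3$ matrix $H$ with positive entries. Set $U_0=U_1^0=U_1^1=H^{-1}(Y_0,Y_1(0),Y_1(1))'$. Time invariance holds, and every outcome is strictly increasing in every coordinate of the unobservable. That model therefore restricts nothing, and its sharp bounds are the worst-case bounds \citep{HM}.
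\end{remark}

\section{Comparison with Existing Attrition Corrections}\label{sec:comp}

\subsection{IPW Corrections}

Suppose $F_d$ is continuous and the law of $Y_0$ on $\cC_d$ has a density $w_d$ relative to its law on $\cR_d$. The IPW formula is $m_d^{\rm IPW}=E[w_d(Y_0)Y_1\mid\cR_d]$. It becomes a bound when $\varepsilon^d$ is a new shock, unrelated to the baseline.

\begin{proposition}[Bracketing by IPW and CiC]\label{prop:ipw}
Suppose $w_d$ is monotone, and $w_d(Y_0)$ and $Y_1$ are square integrable on $\cR_d$. Let Assumptions \ref{a:ti} and \ref{a:mon} hold, with $\varepsilon^d$ independent of $(U_0,U_1^d)$ on $\cR_d$. Then $E[Y_1(d)\mid\cC_d]$ lies between $m_d^{\rm IPW}$ and $m_d^{\rm CiC}$. The CiC bound is attained. The IPW bound is attained if the conditional law of $Y_1$ given $Y_0$ on $\cR_d$ has a version that is an increasing kernel.
\end{proposition}

The bracket applies to each arm separately, so the ATE need not lie between its IPW and CiC versions. The result resembles the comparison of difference-in-differences and lagged-outcome adjustment in \citet{AP} and \citet{DL}. Here, however, the true mean is bracketed when neither of the two models holds. Monotone selection also gives an IPW-type bound in \citet{DH}, under different assumptions.

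\subsection{The Original CiC Correction}\label{sec:test}

By Theorem \ref{thm:main}, our model fits any experiment with a balanced baseline. The GHKO model is more restrictive. It has $Y_1(d)=\mu_1(d,U_1)$ in all cells, strictly increasing structural functions, and one $U_1$ distributed as $U_0$ in every cell.

Suppose the distribution functions of $Y_0$ in each cell and of $Y_1$ on each $\cR_g$ are continuous and strictly increasing on $\mathbb R$. For respondents, let $Z=F_G^{-1}(1-S_G(Y_1))$, and define
\[
\tau_g(B)=\Pr\big((Y_0,Z)\in B,\ R=1\mid G=g\big).
\]
Let $\tau$ be the measure whose density relative to $\tau_0+\tau_1$ is the larger of the densities of $\tau_0$ and $\tau_1$.

\begin{proposition}[Sharp Testable Restrictions]\label{prop:test}
The data are compatible with the GHKO model and Assumption \ref{a:ra} if and only if $Y_0$ is independent of $G$ and, for all Borel $A\subseteq\mathbb R$,
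\begin{equation}\label{eq:test}
\tau(A\times\mathbb R)\le\Pr(Y_0\in A),\qquad\tau(\mathbb R\times A)\le\Pr(Y_0\in A).
\end{equation}
\end{proposition}

Remark 2 of GHKO proposes to test whether the CiC-imputed average effects agree across arms, and describes equality of the marginal distributions across arms as the sharp restriction. The imputed law of $Y_1(d)$ in arm $g$ is the law of $Q_d(F_d(Y_0))$ given $G=g$. All these equalities therefore follow from baseline balance, whether or not the CiC assumptions hold.

The inequalities \eqref{eq:test} do not follow from balance. Let $Y_0$ be standard normal, let units respond at random with probability $0.9$, and let $Y_1(0)=Y_0$ and $Y_1(1)=-Y_0$. Then $\tau$ has total mass $1.8$. The inequalities are analogous to the instrumental inequality of \citet{Pearl}. The idea of using baseline variables to test restrictions on ranks appears in \citet{DS} and \citet{FL}.

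\section{Illustration}\label{sec:ill}

\subsection{A Normal Design}

Among the respondents of one arm, let $(Y_0,Y_1)$ be normal with means $(0,m)$, standard deviations $(1,\omega)$ and correlation $r\ge0$. Among its attritors, let $Y_0\sim N(-\delta,1)$ with $\delta>0$. The density ratio is $\exp(-\delta y-\delta^2/2)$. The sharp bounds on the attritors' follow-up mean are as follows.

\begin{center}
\begin{tabular}{lcc}
\toprule
Model & Lower & Upper\\
\midrule
Scalar and monotone (GHKO) & $m-\delta\omega$ & $m-\delta\omega$\\
Monotone index and a new shock (Proposition \ref{prop:ipw}) & $m-\delta\omega$ & $m-r\delta\omega$\\
Monotone index (Theorem \ref{thm:main}, $\gamma=0$) & $m-\delta\omega$ & $m$\\
No monotonicity (Theorem \ref{thm:order}) & $m-\delta\omega$ & $m+\delta\omega$\\
No baseline restriction (Remark \ref{rem:baseline}) & $-\infty$ & $\infty$\\
\bottomrule
\end{tabular}
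\end{center}

\subsection{The \emph{Progresa} Experiment}

The tables in GHKO suffice to evaluate Theorem \ref{thm:main} for the binary outcome of owning production animals. Attrition is $13.2\%$ in the treatment arm and $10.6\%$ in the control arm. Among respondents, ownership falls from $0.818$ to $0.762$ in the treatment arm and from $0.828$ to $0.706$ in the control arm. Baseline ownership among attritors is $0.733$ and $0.699$, respectively.

For $\gamma_0=\gamma_1=1$, follow-up ownership among attritors lies in $[0,0.733]$ and $[0,0.699]$. For $\gamma_0=\gamma_1=0$, the upper limits rise to $0.982$ and $0.956$. The corresponding bounds on the ATE are $[-0.044,0.127]$ and $[-0.071,0.160]$. GHKO report $[-0.357,0.541]$ from a result that does not use random assignment. Most of the difference comes from randomization, which alone gives $[-0.076,0.162]$. These are plug-in calculations from rounded figures and ignore sampling error.

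\section{Conclusion}\label{sec:concl}

We have characterized what time invariance and baseline data identify under attrition when the follow-up outcome is not a monotone function of one scalar. The CiC correction is the limiting member of an explicit family of sharp bounds. Under monotone attrition it is an extreme correction for each arm, which is a reason to report the bounds alongside it.

Three questions remain open. Our model does not in general cover response that is more strongly related to the follow-up outcome than to the baseline outcome, as when $a_1>a_0$ in Example \ref{ex:normal}. For a monotone index with a shock independent of the baseline, we have sharp bounds only under the conditions of Proposition \ref{prop:ipw}. We have also not treated inference.

\appendix
\section{Proofs of the Main Results}

We omit the subscript $d$ when it is fixed, and write $b(q)=q(1-q)$. Kernels take values in the extended interval $[y_L,y_U]$. Since $\phi^-(0)=0$ and $\phi^+(1)=1$, the choices $T=q$ and $T\in\{0,1\}$ give
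\begin{equation}\label{eq:chain}
\Phi_0^-\le\Phi_\lambda^-\le\phi^-\le\phi^+\le\Phi_\lambda^+\le\Phi_0^+,\qquad\Phi_0^-(q)\le q\le\Phi_0^+(q),
\end{equation}
where the subscript on $\Phi$ is the multiplier. The integrability condition of Theorem \ref{thm:main} therefore makes $I$ finite at each of these functions. It also makes $Y_1$ integrable on $\cR_d$, so $0<\Gamma<\infty$.

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Given a representation, let $K_d(\cdot\mid u)$ be the law of $\mu_1(d,u,\varepsilon^d)$. It has the required property by Assumption \ref{a:ti}, and is increasing if $\mu_1$ is nondecreasing in $u$.

Conversely, let $\mu_1(d,u,\cdot)$ be the quantile function of $K_d(\cdot\mid u)$. It is nondecreasing in $u$ if $K_d$ is increasing. In a given cell, let $\Pi$ be the product of the law of $U_0$ and the uniform law on $(0,1)$. Then $\mu_1(d,\cdot,\cdot)$ carries $\Pi$ to the law of $Y_1(d)$ in that cell. Draw $(U_1^d,\varepsilon^d)$ from the regular conditional distribution of $\Pi$ given $\mu_1(d,u,e)=Y_1(d)$. This pair has law $\Pi$ and satisfies \eqref{eq:model}.
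\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:threshold}]
Let $A$ be an upper set of the index interval with $P(A)=q$. If $u\in A$, then $A$ contains all points above $u$, so $1-\rho(u)\le q$. If $u\notin A$, then $A$ contains only points above $u$, so $q\le1-\rho(u)$. Hence
\[
\{\rho>1-q\}\subseteq A\subseteq\{\rho\ge1-q\}.
\]
Monotonicity of $\mu_0$ gives $F_d(Y_0-)\le\rho(U_0)\le F_d(Y_0)$, and $\rho$ is uniform under $P$. It follows that
\begin{equation}\label{eq:upper}
\phi^-(q)\le N(A)\le\phi^+(q),\qquad\int_A(2\rho-1)\,dP=b(q).
\end{equation}

Let $K$ be the increasing kernel from Proposition \ref{prop:kernel}. With $\eta$ uniform on $(0,1)$, put $A_y=\{u:k_y(u)>\eta\}$ and $T_y=P(A_y)$. Then $k_y(u)=E[\one_{A_y}(u)]$. Thus $E[T_y]=S(y)$ and $\Pr(Y_1(d)>y\mid\cC_d)=E[N(A_y)]$, so \eqref{eq:upper} gives \eqref{eq:sandwich}. Next, $\int(2\rho-1)\,dP=0$ and $Y_1=\int_{y_L}^{y_U}(\one\{Y_1>y\}-\one\{y<0\})\,dy$. By Fubini's theorem,
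\[
2\Cov\big(Y_1,\rho(U_1^d)\mid\cR_d\big)=\int_{y_L}^{y_U}\!\int k_y\,(2\rho-1)\,dP\,dy=\int_{y_L}^{y_U}E[b(T_y)]\,dy .
\]
Since $E[b(T_y)]=b(S(y))-\Var(T_y)$, this is \eqref{eq:var}. If $\mu_1$ does not depend on $e$, then $k_y$ is an indicator and $T_y$ is constant.
\end{proof}

The preceding proof applies to every increasing kernel that carries $P$ to the law of $Y_1$ on $\cR_d$. Under the integrability condition, each such kernel therefore carries $N$ to a law with a finite first moment.

Sharpness requires two further lemmas. The first turns kernels into structures.

\begin{lemma}\label{lem:realize}
Let $U_0$ be defined jointly with the data, with the baseline data a function of $U_0$. For $d=0,1$, let $K_d$ carry $P_d$ to the law of $Y_1$ on $\cR_d$, and $N_d$ to a law on $\mathbb R$. Then some structure reproduces the data, preserves the law of $U_0$ in each cell, and satisfies Assumption \ref{a:ti} with $\varepsilon^d$ uniform and $\mu_1(d,u,\cdot)$ the quantile function of $K_d(\cdot\mid u)$. It can be chosen with $(U_1^0,\varepsilon^0)=(U_1^1,\varepsilon^1)$. Alternatively, if $\cC_d=\{G=d\}$ and the baseline data are independent of $G$, it can be chosen to satisfy Assumption \ref{a:ra}.
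\end{lemma}

\begin{proof}
Define $\Pi$ in each cell as in the proof of Proposition \ref{prop:kernel}. On $\cR_g$, draw $(U_1,\varepsilon)$ from $\Pi$ conditionally on $\mu_1(g,u,e)=Y_1$. In each attritor cell, draw it from $\Pi$. Set $Y_1(d)=\mu_1(d,U_1,\varepsilon)$ on $\cC_d\cup\cR_d$ and $Y_1(d)=0$ elsewhere. The data are unchanged, and $(U_1,\varepsilon)$ has law $\Pi$ in each cell. This proves the first claim.

For the second, draw the baseline data from their marginal law. Given them, draw $W_0$ and $W_1$ independently, where $W_d$ has the conditional law of $(U_0,U_1,\varepsilon,R,Y_1(d))$ given the baseline data and $G=d$ in the structure just built. Draw $G$ independently of all these variables. Read $(U_1^d,\varepsilon^d,R(d),Y_1(d))$ from $W_d$, and read $U_0$ from $W_G$. Assumption \ref{a:ra} holds. Because the baseline data have the same law in both arms, their joint law with $W_d$ in arm $d$ is the same as before.
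\end{proof}

The second lemma attains the bounds at all outcome values at once. The score in its proof is the derivative of \citet{Johansen}; we include its construction.

\begin{lemma}\label{lem:nested}
Let $\cL$ be the class of Borel upper sets of a preorder on a standard Borel space. Let $P$ be a probability measure and $M$ a finite signed measure on that space, and let $S$ be the survival function of a law on the outcome interval. Put
\[
v(c)=\sup_{A\in\cL}(M-cP)(A),\qquad\Psi(q)=\inf_{c\in\mathbb R}\{cq+v(c)\}.
\]
Then the supremum is attained, and:
\begin{enumerate}
\item every nondecreasing Borel function $k$ with values in $[0,1]$ satisfies $\int k\,dM\le\Psi(\int k\,dP)$;
\item some increasing kernel satisfies $\int k_y\,dP=S(y)$ for all $y\in(y_L,y_U)$, and $\int k_y\,dM=\Psi(S(y))$ for all but countably many such $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $c$, $\int k\,d(M-cP)=\int_0^1(M-cP)(k>x)\,dx\le v(c)$. This proves part 1.

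\emph{Optimal sets.} For $A\in\cL$, let $e(A)=v(c)-(M-cP)(A)\ge0$, and call $A$ $c$-optimal if $e(A)=0$. The class $\cL$ is closed under countable unions and intersections, and
\[
e(A\cup A')+e(A\cap A')=e(A)+e(A').
\]
Hence $e$ is countably subadditive. Choose $A_n$ with $e(A_n)\le2^{-n}$. Then $e(\bigcup_{n\ge j}A_n)\le2^{1-j}$, so $\limsup_nA_n$ is $c$-optimal. Countable unions of $c$-optimal sets are also $c$-optimal.

If $c<c'$, $A$ is $c$-optimal and $A'$ is $c'$-optimal, then
\[
(M-cP)(A'\setminus A)\ge(M-c'P)(A')-(M-c'P)(A'\cap A)\ge0,
\]
so $A\cup A'$ is $c$-optimal. Choose a $c$-optimal set $D_c$ for each rational $c$, and let $B_c=\bigcup_{c'\ge c}D_{c'}$. The sets $B_c$ are $c$-optimal and decrease in $c$.

\emph{The score.} Define $s(u)=\sup\{c\in\mathbb Q:u\in B_c\}\in[-\infty,\infty]$. For real $c$, the sets $\{s>c\}$ and $\{s\ge c\}$ are the monotone limits of $B_{c'}$ as $c'\downarrow c$ and $c'\uparrow c$. Since $v$ is $1$-Lipschitz, both are $c$-optimal. Comparing $B_c$ with the empty set gives $cP(B_c)\le\|M\|$ for $c>0$, where $\|M\|$ is the total variation. Comparing it with the whole space gives $|c|(1-P(B_c))\le\|M\|$ for $c<0$. Thus $s$ is finite $P$-almost surely.

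\emph{An ordered family.} For $0<q<1$, let $c(q)=\inf\{c:P(s>c)\le q\}$. Then $P(s>c(q))\le q\le P(s\ge c(q))$. Choose $\alpha_q\in[0,1]$ so that
\[
f_q=(1-\alpha_q)\one\{s>c(q)\}+\alpha_q\one\{s\ge c(q)\}
\]
has $P$-integral $q$. Put $f_0=\one\{s=\infty\}$ and $f_1=\one\{s>-\infty\}$. Each $f_q$ is nondecreasing in $u$. The family is also nondecreasing in $q$, because $c(q)$ is nonincreasing and $\alpha_q$ increases wherever $c(q)$ is constant.

For $0<q<1$, optimality gives $\int f_q\,dM=c(q)q+v(c(q))\ge\Psi(q)$. For rational $c>0$ we have $\Psi(0)\le v(c)\le M(B_c)$, and $M(B_c)\to\int f_0\,dM$ as $c\to\infty$. For rational $c<0$ we have $\Psi(1)\le c+v(c)\le M(B_c)$, and $M(B_c)\to\int f_1\,dM$ as $c\to-\infty$. Together with part 1, this shows $\int f_q\,dM=\Psi(q)$ for every $q\in[0,1]$.

\emph{The kernel.} Set
\begin{equation}\label{eq:kernel}
k_y(u)=\lim_{y'\downarrow y}f_{S(y')}(u),\qquad y_L<y<y_U .
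\end{equation}
This is nonincreasing and right-continuous in $y$ and nondecreasing in $u$, so it defines an increasing kernel. Right-continuity of $S$ gives $\int k_y\,dP=S(y)$. Finally, $k_y\le f_{S(y)}$, with equality $|M|$-almost everywhere at each continuity point of the monotone function $y\mapsto\int f_{S(y)}\,d|M|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: validity.} By Lemma \ref{lem:threshold}, for every $\lambda\ge0$,
\[
\Phi_\lambda^-(S(y))-\lambda\Var(T_y)\le\Pr(Y_1(d)>y\mid\cC_d)\le\Phi_\lambda^+(S(y))+\lambda\Var(T_y).
\]
By \eqref{eq:var} and Assumption \ref{a:gini}, $\int\Var(T_y)\,dy\le(1-\gamma)\Gamma$. Integrating over $y$ and optimizing over $\lambda$ gives $m^-(\gamma)\le E[Y_1(d)\mid\cC_d]\le m^+(\gamma)$.

\emph{Step 2: the values at $\gamma=0$ and $\gamma=1$.} Since $\Var(T)\le b(q)$, we have $\Phi_\lambda^++\lambda b\ge\Phi_0^+$. Hence $m^+(0)=I[\Phi_0^+]$. For $\lambda\ge\delta^{-2}$, Chebyshev's inequality gives
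\[
\phi^+(q)\le\Phi_\lambda^+(q)\le\phi^+(\min\{q+\delta,1\}).
\]
As $\phi^+$ is right-continuous, $\Phi_\lambda^+\downarrow\phi^+$ when $\lambda\to\infty$. By \eqref{eq:chain} and dominated convergence, $m^+(1)=I[\phi^+]$. The same argument applies to $m^-$, using left-continuity of $\phi^-$.

\emph{Step 3: a family of baseline indices.} Let $\bar F$ be the pooled distribution function of $Y_0$. Let $\zeta$ be uniform on $(-\frac12,\frac12)$ and independent of the data. Let $\kappa$ equal $\kappa_1=-1$ on $\cR_1$, $\kappa_0=1$ on $\cR_0$, and $0$ for attritors. For $t\in[-1,1]$, define
\[
U_0=\bar F(Y_0-)+\Big(\frac12+\frac{\zeta+\kappa t}{3}\Big)\big(\bar F(Y_0)-\bar F(Y_0-)\big).
\]
Almost surely, $U_0\in(0,1)$ and $Y_0=\bar F^{-1}(U_0)$. Thus $U_0$ orders units by $Y_0$ and breaks ties by $\zeta+\kappa t$. Writing $J(x)=\min\{\max\{x,0\},1\}$, we have almost surely
\begin{equation}\label{eq:rank}
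\rho_d(U_0)=F_d(Y_0-)+\big(F_d(Y_0)-F_d(Y_0-)\big)\,J\big(\tfrac12+\zeta+(\kappa-\kappa_d)t\big).
\end{equation}
On $\cR_d$ this variable is uniform, so $U_0$ has no atoms there. For $t=1$, we have $\rho_1(U_0)=F_1(Y_0)$ outside $\cR_1$ and $\rho_0(U_0)=F_0(Y_0-)$ outside $\cR_0$. For $t=-1$, we have instead $\rho_1(U_0)=F_1(Y_0-)$ outside $\cR_1$ and $\rho_0(U_0)=F_0(Y_0)$ outside $\cR_0$.

Given $t$, let $\mathcal K_d$ be the convex set of increasing kernels that carry $P_d$ to the law of $Y_1$ on $\cR_d$. On $\mathcal K_d$, define the bounded affine functionals
\[
L_d(K)=\iint y\,K(dy\mid u)\,N_d(du),\qquad
g_d(K)=\iint y\,(2\rho_d(u)-1)\,K(dy\mid u)\,P_d(du).
\]
By \eqref{eq:var}, $g_d\le\Gamma_d$, with equality for deterministic kernels such as $u\mapsto Q_d(\rho_d(u))$. By Lemma \ref{lem:realize}, the interval
\[
\Theta_t=\{L_1(K_1)-L_0(K_0):K_d\in\mathcal K_d,\ g_d(K_d)\ge\gamma_d\Gamma_d,\ d=0,1\}
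\]
is contained in the identified set in each of the cases listed in the theorem.

\emph{Step 4: the endpoints.} Fix $d$ and take $t\in\{-1,1\}$ such that $\rho(U_0)=F_d(Y_0)$ outside $\cR_d$. The sets $A_q=\{\rho\ge1-q\}$ then satisfy $P(A_q)=q$ and $N(A_q)=\phi^+(q)$. We claim that
\[
\Lambda(x)=\sup\{L(K):K\in\mathcal K,\ g(K)\ge x\}
\]
satisfies $\Lambda(\gamma\Gamma)\ge m^+(\gamma)$.

If $\gamma=1$, apply \eqref{eq:kernel} to $f_q=\one_{A_q}$. The resulting kernel is deterministic, belongs to $\mathcal K$, and has $L(K)=I[\phi^+]=m^+(1)$.

If $\gamma<1$, note that $\Lambda$ is finite, concave and nonincreasing on $(-\infty,\Gamma]$. It therefore has a supergradient $-\lambda\le0$ at the interior point $\gamma\Gamma$. Since $L(K)\le\Lambda(g(K))$,
\begin{equation}\label{eq:dual}
L(K)+\lambda\big(g(K)-\gamma\Gamma\big)\le\Lambda(\gamma\Gamma)\qquad\text{for all }K\in\mathcal K .
\end{equation}
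Apply Lemma \ref{lem:nested} to $dM=dN+\lambda(2\rho-1)\,dP$. For any $T$ with mean $q$, the function $k=E[\one_{A_T}]$ is nondecreasing and has $\int k\,dP=q$. By \eqref{eq:upper}, $\int k\,dM=E[\phi^+(T)+\lambda b(T)]$. Part 1 of the lemma thus gives $\Psi\ge\Phi_\lambda^++\lambda b$. The kernel from part 2 belongs to $\mathcal K$ and satisfies
\[
L(K)+\lambda g(K)=\int_{y_L}^{y_U}\Big(\int k_y\,dM-\one\{y<0\}\Big)dy\ge I[\Phi_\lambda^+]+\lambda\Gamma .
\]
By \eqref{eq:dual}, $\Lambda(\gamma\Gamma)\ge I[\Phi_\lambda^+]+\lambda(1-\gamma)\Gamma\ge m^+(\gamma)$. This proves the claim.

For the opposite value of $t$, the sets $A_q=\{\rho>1-q\}$ satisfy $P(A_q)=q$ and $N(A_q)=\phi^-(q)$. Repeat the argument with $-L$ in place of $L$ and $dM=-dN+\lambda(2\rho-1)\,dP$, for which $\Psi\ge-\Phi_\lambda^-+\lambda b$. It shows that the constrained infimum of $L$ is at most $m^-(\gamma)$. Together with Step 1, the bounds on each mean are sharp, and
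\[
\sup\Theta_1=m_1^+(\gamma_1)-m_0^-(\gamma_0),\qquad\inf\Theta_{-1}=m_1^-(\gamma_1)-m_0^+(\gamma_0).
\]

\emph{Step 5: intermediate values.} We construct a continuous selection $\theta(t)\in\Theta_t$. Let $h_d(u)=Q_d(\rho_d(u))$, with the following exception. If $y$ is an atom of $F_d$, $u\in(\bar F(y-),\bar F(y))$ and $\rho_d(u)=F_d(y-)$, use the right limit of $Q_d$ at $F_d(y-)$. The exceptional set is $P_d$-null and $h_d$ is nondecreasing. So $h_d$ defines a deterministic kernel in $\mathcal K_d$, and
\[
\theta(t)=E[h_1(U_0)\mid\cC_1]-E[h_0(U_0)\mid\cC_0]\in\Theta_t .
\]

By \eqref{eq:rank}, $h_d(U_0)$ varies with $t$ only for units outside $\cR_d$ whose $Y_0$ is an atom of $F_d$. For such a unit, it is a nondecreasing function of the value of $J$. That function is continuous at $0$ by our convention, continuous at $1$ because $Q_d$ is left-continuous, and has countably many jumps in between. Since $\zeta$ has no atoms, $h_d(U_0)$ is almost surely continuous at each given $t$. It is also monotone in $t$, and integrable on $\cC_d$ at $t=\pm1$. Dominated convergence shows that $\theta(t)$ is continuous.

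Each interval $\Theta_t$ meets the interval $\theta([-1,1])$, which lies in their union. The union is therefore connected. By Step 4, it contains every point strictly between the endpoints \eqref{eq:ends}, and by Step 1 the identified set contains nothing beyond them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
The length of the identified set is the sum over $d$ of $m_d^+(\gamma_d)-m_d^-(\gamma_d)\ge0$. For $\gamma=1$, this difference equals $\int(\phi^+-\phi^-)(S(y))\,dy$, which gives condition 1.

As a function of $\gamma$, the difference is concave and nonnegative on $[0,1]$. If it vanishes at some $\gamma<1$, it therefore vanishes at $0$, so $\int(\Phi_0^+-\Phi_0^-)(S(y))\,dy=0$. Since $Y_1$ is nondegenerate, the concave nonnegative function $\Phi_0^+-\Phi_0^-$ has a zero in $(0,1)$. It is then identically zero, and \eqref{eq:chain} gives condition 2. Conversely, condition 2 makes both bounds equal to $E[Y_1\mid\cR_d]$.
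\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sens}]
Regularity gives $I[\phi]=m^{\rm CiC}$. For part 1, take $\lambda=\ell/2$. Then $\phi-\lambda q^2$ is concave and $\phi+\lambda q^2$ is convex, so $\Phi_\lambda^\pm=\phi$. This yields the inequality.

To see that the constant is attained, let $\phi=q+(\ell/2)b(q)$ with $0<\ell\le2$. Then $E[\phi(T)]=\phi(q)-(\ell/2)\Var(T)$, so $\Phi_\lambda^-=\phi-\max\{\ell/2-\lambda,0\}\,b$. The supremum defining $m^-(\gamma)$ is reached at $\lambda=\ell/2$ and equals $m^{\rm CiC}-\frac12\ell(1-\gamma)\Gamma$.

For part 2, concavity gives $\Phi_\lambda^+=\phi$ for every $\lambda$. As $\phi(0)=0$ and $\phi(1)=1$, it also gives $\Phi_0^-(q)=q$. The convex case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
1. By Proposition \ref{prop:kernel}, $\Pr(Y_1(d)>y\mid\cC_d)=\int k_y\,dN$ for a nondecreasing $k_y$ with $\int k_y\,dP=S(y)$. Part 1 of Lemma \ref{lem:nested}, with $M=N$ and $M=-N$, places this probability between $\Psi^-(S(y))$ and $\Psi^+(S(y))$. Part 2 supplies increasing kernels that attain either bound for almost every $y$. Their mixtures attain every mean in $[I[\Psi^-],I[\Psi^+]]$. Lemma \ref{lem:realize} combines any choices for $d=0,1$ into one structure, with random assignment when it is required.

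2. Now $\cL$ contains all Borel sets. Therefore
\begin{align*}
\Psi^+(q)&=\sigma+\inf_c\Big\{cq+\int(w-c)_+\,dP\Big\}=\sigma+\int_{1-q}^1w^*(v)\,dv,\\
\Psi^-(q)&=\sup_c\Big\{cq-\int(c-w)_+\,dP\Big\}=\int_0^qw^*(v)\,dv .
\end{align*}
Since $Q(v)>y$ if and only if $v>1-S(y)$, integration gives the stated means.

Suppose $P$ has no atoms. Split each of the countably many level sets of $w$ with positive mass uniformly. This gives a Borel function $\chi$, uniform under $P$, with $w=w^*(\chi)$ almost surely. Let $D$ be a $P$-null set that carries the singular part of $N$. The upper bound is attained by the function equal to $Q(\chi)$ off $D$ and to $y_U$ on $D$. The lower bound is attained by the function equal to $Q(1-\chi)$ off $D$ and to $y_L$ on $D$.

3. For necessity, apply part 1 of Lemma \ref{lem:nested} to $k=K(B\mid\cdot)$. For sufficiency we use the theorem of \citet{Blackwell} on dichotomies: if for every randomized test of $P'$ against $N'$ there is a test of $P$ against $N$ with the same size and at least the same power, then one kernel carries $P$ to $P'$ and $N$ to $N'$.

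Let $P'$ be the law of $Y_1$ on $\cR_d$. For a test $f$ with values in $[0,1]$, the hypothesis and the concavity of $\Psi^+$ give
\[
\int f\,d\nu=\int_0^1\nu(f>x)\,dx\le\Psi^+\Big(\int f\,dP'\Big).
\]
The function $f_q$ in the proof of Lemma \ref{lem:nested}, with $M=N$, is a test of size $q$ and power $\Psi^+(q)$. Hence some kernel carries $P$ to $P'$ and $N$ to $\nu$. Lemma \ref{lem:realize} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ipw}]
Suppose $w$ is nondecreasing; the other case reverses the inequalities. Then $\phi(q)=\int_{1-q}^1w(F_d^{-1}(v))\,dv$ is concave. Lemma \ref{lem:threshold} and Jensen's inequality give $E[Y_1(d)\mid\cC_d]\le m^{\rm CiC}$.

Since $Y_0$ has no atoms on $\cC_d\cup\cR_d$, the countably many intervals on which $\mu_0$ is constant are null under $P$ and $N$. Elsewhere $\mu_0$ is one-to-one, so $dN/dP=w\circ\mu_0$. The function $\bar\mu(u)=E[\mu_1(d,u,\varepsilon^d)\mid\cR_d]$ is nondecreasing and square integrable under $P$. By Assumption \ref{a:ti} and the independence of $\varepsilon^d$ from $(U_0,U_1^d)$,
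\[
E[Y_1(d)\mid\cC_d]=E\big[w(\mu_0(U_1^d))\,\bar\mu(U_1^d)\mid\cR_d\big],\qquad
m^{\rm IPW}=E\big[w(\mu_0(U_0))\,\bar\mu(U_1^d)\mid\cR_d\big].
\]
The two pairs of factors have the same marginal laws, and the first pair is comonotone. The Hardy--Littlewood rearrangement inequality gives $m^{\rm IPW}\le E[Y_1(d)\mid\cC_d]$.

For attainment, let $U_0=Y_0$. The CiC value results from $\mu_1(d,u,e)=Q_d(F_d(u))$, with $U_1^d$ constructed as in Lemma \ref{lem:realize} and $\varepsilon^d$ constant. For the IPW value, let $U_1^d=Y_0$ and let $\mu_1(d,u,\cdot)$ be the conditional quantile function of $Y_1$ given $Y_0=u$ on $\cR_d$. On $\cR_d$, let $\varepsilon^d$ be the conditional rank of $Y_1$ with ties broken at random. It is uniform and independent of $Y_0$. In the other cells, draw $\varepsilon^d$ as an independent uniform variable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
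Suppose the model holds, and let $Z^*=\mu_0(U_1)$. In every cell, $Z^*$ has the law of $Y_0$. On $\cR_g$ it is a strictly increasing function of $Y_1$, so $Z^*=Z$ there almost surely. The pair $(Y_0,Z^*)$ is a function of $(Y_0,Y_1(0))$ and is therefore independent of $G$. Its law is at least $\tau_0$ and at least $\tau_1$ on every Borel set, hence at least $\tau$. Both of its marginals equal the law of $Y_0$, which gives \eqref{eq:test}.

Conversely, subtract each marginal of $\tau$ from the law of $Y_0$. By \eqref{eq:test}, this leaves nonnegative measures $\beta_0$ and $\beta_1$ with a common total mass $a$. Let $\pi=\tau+(\beta_0\otimes\beta_1)/a$, or $\pi=\tau$ if $a=0$. Both marginals of $\pi$ equal the law of $Y_0$. Draw $(U_0,U_1)\sim\pi$, a uniform variable $\eta$, and $G$, all independently. Set
\[
Y_0=U_0,\qquad Y_1(g)=Q_g(F_g(U_1)),\qquad R(g)=\one\Big\{\eta\le\frac{d\tau_g}{d\pi}(U_0,U_1)\Big\}.
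\]
Random assignment and strict monotonicity hold. In arm $g$, the measure of $(U_0,U_1)$ is $\tau_g$ on respondents and $\pi-\tau_g$ on attritors. By the definition of $Z$, the two marginals of $\tau_g$ are equal, and hence so are those of $\pi-\tau_g$. This is time invariance in every cell. The respondents' data are reproduced by construction. Because $Y_0$ is independent of $G$, the attritors' baseline law is reproduced by subtraction. Finally, since $U_0=Y_0$, the continuity and support conditions of GHKO hold as well.
\end{proof}

\end{document}
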